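\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gt}{\mathfrak g}
\newcommand{\nt}{\mathfrak n}
\newcommand{\bt}{\mathfrak b}
\newcommand{\pt}{\mathfrak p}
\newcommand{\ut}{\mathfrak u}
\newcommand{\ct}{\mathfrak t}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\sot}{\mathfrak{so}}
\newcommand{\spt}{\mathfrak{sp}}
\newcommand{\Ou}{\mathcal O}
\newcommand{\Bu}{\mathcal B}
\newcommand{\Co}{\mathcal C}
\newcommand{\Fp}{\mathbb F}
\newcommand{\Cp}{\mathbb C}
\newcommand{\Zp}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{Coadjoint orbits of a given dimension for nilradicals of Borel subalgebras and distinguished nilpotent orbits}
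\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gt$ be a complex simple Lie algebra of rank $r$, and let $\nt$ be the nilradical of a Borel subalgebra. We prove that, for every $e$, the coadjoint orbits of dimension $2e$ in $\nt^*$ depend on at most $r+e$ parameters. Equality holds if and only if $\gt$ has a distinguished nilpotent orbit whose Springer fibres have dimension $e$. In the classical types we classify the families with $r+e$ parameters: each such nilpotent orbit gives exactly one, and it is described by an explicit set of positive roots. This describes almost all coadjoint orbits of dimension $2e$ in types $B_n$, $C_n$, $D_n$ for $2\le e\le(\sqrt2/3-o(1))n^{3/2}$. In type $A$ we find the exact number of parameters of the orbits of dimension at most $2e$, for all ranks and all $e$. In large characteristic these results give the leading term, respectively the order of magnitude, of the corresponding character counts for Sylow $p$-subgroups of finite classical groups.

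\medskip\noindent{\bf Keywords:} coadjoint orbit, the orbit method, distinguished nilpotent orbit, Springer fibre, commuting variety, finite unipotent group, character degrees.\\
{\bf AMS subject classification:} 17B08, 17B30, 20C15, 20G40.
\end{abstract}

\tableofcontents

\section{Introduction}

By the orbit method of A.A. Kirillov \cite{Kir}, the irreducible representations of a unipotent group $N$ correspond to its coadjoint orbits in $\nt^*$, where $\nt=\mathrm{Lie}\,N$. The dimension of the orbit measures the size of the representation. Over $\Cp$, an orbit of dimension $2e$ gives a primitive quotient of $\mathrm U(\nt)$ of Gelfand--Kirillov dimension $2e$. Over a finite field $\Fp_q$ of large characteristic, it gives an irreducible character of degree $q^e$ \cite{Kaz}.

Let $\nt$ be the nilradical of a Borel subalgebra of a simple Lie algebra $\gt$ of rank $r$. One cannot hope to list all coadjoint orbits in all ranks, so it is usual to fix their dimension. M. Ignatev and A. Petukhov \cite{IP} classified the orbits of dimension $2e\le6$ in the classical types. In type $A$ the orbits of dimension $2e$ were counted by M. Loukaki \cite{Lou} for $e\le3$ and by E. Marberg \cite{Mar} for $e\le8$. For all $e$ they were counted by computer in small ranks, see \cite{Evs}, \cite{GMR}. For the opposite end of the range, the maximal and submaximal dimensions, see \cite{IV} and the references there.

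The lists in \cite{IP} grow quickly with $e$. Two questions make sense for every $e$. On how many parameters do the orbits of dimension $2e$ depend, and what does a general orbit of this dimension look like? We show that the answers are governed by the nilpotent orbits of the ambient algebra $\gt$.

For a nilpotent orbit $\Ou\subset\gt$, let $\beta(\Ou)$ be the dimension of its Springer fibres. The starting point is Theorem~\ref{T:stab}: if $f\in\nt^*$ has an orbit of dimension $2e$, then the stabilizer of $f$ in $\nt$ meets a nilpotent orbit with $\beta(\Ou)\le e$. This holds for every linear form, and the proof uses no classification.

Let $\mu_e$ be the number of parameters of the orbits of dimension $2e$, and put $\mu_{\le e}=\max_{j\le e}\mu_j$. Our first main result is a two-sided estimate for $\mu_{\le e}$ in all types, see Theorem~\ref{T:par}. In type $A_{n-1}$ we get an exact formula for all $n$ and $e$:
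\begin{equation}\label{E:A}
\mu_{\le e}=\max\Big\{\sum_ia_ia_{i+1}-\sum_i\binom{a_i}2\ \Big|\ a_1+\ldots+a_k=n,\ \sum_i\binom{a_i}2\le e\Big\},
\end{equation}
where $k$ and $a_1,\ldots,a_k$ are positive integers. In all types we obtain
$$\mu_e\le r+e,$$
with equality if and only if $e=\beta(\Ou)$ for an orbit $\Ou$ that is distinguished in the sense of Bala and Carter, see Corollary~\ref{C:re}.

Our second main result, Theorem~\ref{T:class}, classifies the families with $r+e$ parameters in the classical types. They correspond bijectively to the distinguished orbits with $\beta(\Ou)=e$. If $h$ is the dominant characteristic of $\Ou$, the family consists of the general linear forms supported on the positive roots $\alpha$ with $\alpha(h)\le2$. In types $B_n$, $C_n$, $D_n$ such families exist for all $e$ with $2\le e\le(\sqrt2/3-o(1))n^{3/2}$, see Proposition~\ref{P:range}. In this range they contain all orbits of dimension $2e$ except for families with fewer parameters.

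Our third main result, Theorem~\ref{T:chars}, concerns a maximal unipotent subgroup $N(q)$ of a finite Chevalley group of large characteristic. In the classical types $N(q)$ has
$$\delta(\Phi,e)\,q^{r+e}+O(q^{r+e-1})$$
irreducible characters of degree $q^e$, where $\delta(\Phi,e)$ is the number of distinguished orbits with $\beta(\Ou)=e$. For example, $\delta(C_n,e)$ is the number of partitions $n=n_1+n_2+\ldots$ with $n_1>n_2>\ldots$ and $\sum(i-1)n_i=e$. In type $A$ we confirm, in large characteristic, the order of magnitude $q^{n+e-2}$ predicted by Marberg's conjecture \cite[Conjecture~1.1]{Mar}.

We do not describe the families with fewer parameters. Outside type $A$, our two bounds for $\mu_{\le e}$ are shown to agree only under an extra condition, for instance when the upper one is attained at an even nilpotent orbit.

Several of our tools come from other settings. The choice of a vector of minimal length in an orbit goes back to G. Kempf and L. Ness \cite{KN}; here it is applied to a unipotent group. The action of $\mathrm{GL}_2$ on commuting pairs was exploited by V. Baranovsky \cite{Bar} and A. Premet \cite{Pre}, and for $\nt$ by S.M. Goodwin and G. R\"ohrle \cite{GR}. Our lower bounds are coadjoint relatives of R\"ohrle's bounds for modality \cite{Roh}; for related families in type $A$ see \cite{Lim}. We also use the decomposition of a Springer fibre into smooth pieces due to C. De Concini, G. Lusztig and C. Procesi \cite{DLP}.

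The paper is organized as follows. Section~\ref{S:not} fixes notation. In Section~\ref{S:stab} we prove the theorem on stabilizers, and in Section~\ref{S:comm} we estimate the components of the commuting variety of $\nt$. These two results are combined in Section~\ref{S:par}. The families with $r+e$ parameters are constructed and classified in Section~\ref{S:ext} and enumerated in Section~\ref{S:enum}. Section~\ref{S:fin} deals with finite groups.

\section{Coadjoint and nilpotent orbits: notation}\label{S:not}

Until Section~\ref{S:fin} the ground field is $\Cp$. Let $\gt$ be a simple Lie algebra of rank $r$ with adjoint group $G$ and Killing form $(\cdot,\cdot)$. Fix a triangular decomposition $\gt=\nt_-\oplus\ct\oplus\nt$ with root system $\Phi$ and positive roots $\Phi^+$. Put $\bt=\ct\oplus\nt$, $\bt_-=\ct\oplus\nt_-$ and $\nu=\dim\nt$. Let $B$ and $N$ be the subgroups corresponding to $\bt$ and $\nt$. Recall that $\bt$ is the orthogonal complement of $\nt$.

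For $f\in\nt^*$ let $B_f$ be the form $B_f(a,b)=f([a,b])$ on $\nt$. Its kernel $\nt_f$ is the stabilizer of $f$, and $\dim N.f=\rk B_f$.

\begin{definition}
Put $X_e=\{f\in\nt^*\mid\dim N.f=2e\}$. The \emph{number of parameters} of the orbits of dimension $2e$ is $\mu_e=\dim X_e-2e$; it is $-\infty$ if $X_e$ is empty. We put $\mu_{\le e}=\max_{j\le e}\mu_j$.
\end{definition}

For $x\in\gt$ let $\gt_x$ be its centralizer, and put $\nt_x=\nt\cap\gt_x$. The form $\Omega_x(a,b)=(x,[a,b])$ on $\gt$ has kernel $\gt_x$. It induces the usual symplectic form $\omega_x([a,x],[b,x])=\Omega_x(a,b)$ on the tangent space $[\gt,x]$ of $G.x$.

We use \cite{CM} as a reference for nilpotent orbits. Each nilpotent orbit $\Ou$ contains the element $x$ of an $\slt_2$-triple $(x,h,y)$ with $h\in\ct$ dominant; for $\Ou=\{0\}$ we take the zero triple. Let $\gt(i)$ be the $i$-eigenspace of $\mathrm{ad}\,h$, and write $\gt(\ge i)$, $\gt(\le i)$ for the obvious sums. Put $d_i=\dim\gt(i)$ and $\nu_0=\dim(\nt\cap\gt(0))$. Let $m_j$ be the number of Jordan blocks of size $j$ of $\mathrm{ad}\,x$. Then
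$$\dim\gt_x=d_0+d_1,\qquad d_0=r+2\nu_0,\qquad m_1=d_0-d_2,\qquad m_2=d_1-d_3.$$

\begin{definition}
For a nilpotent orbit $\Ou=G.x$ put
\begin{equation}\label{E:kappa}
\begin{split}
\beta(\Ou)&=\beta(x)=\frac{\dim\gt_x-r}2=\nu_0+\frac{d_1}2,\\
\kappa(\Ou)&=r+\beta(\Ou)-m_1-\frac{m_2}2=d_2-\nu_0+\frac{d_3}2.
\end{split}
\end{equation}
The orbit is \emph{even} if $d_i=0$ for all odd $i$, and \emph{distinguished} if $m_1=0$.
\end{definition}

An orbit is distinguished exactly when $\gt_x$ consists of nilpotent elements. Distinguished orbits are even \cite[Theorem~8.2.3]{CM}. Hence
\begin{equation}\label{E:dist}
\kappa(\Ou)\le r+\beta(\Ou),\quad\text{with equality if and only if $\Ou$ is distinguished.}
\end{equation}

The intersection $\Ou\cap\nt$ is a Lagrangian subvariety of $\Ou$, and every subvariety of it is isotropic \cite[Theorem~3.3.7, Proposition~1.3.30]{CG}. In particular,
\begin{equation}\label{E:orbital}
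\dim(\Ou\cap\nt)=\nu-\beta(\Ou).
\end{equation}
Equivalently, the Springer fibre $\Bu_x$, the variety of Borel subalgebras containing $x$, has dimension $\beta(x)$. We use isotropy in the following form.

\begin{lemma}\label{L:iso}
Let $x\in\nt$, and let $W\subset\nt$ be a subspace such that $x+W\subset\overline{G.x}$. Then $W\subset[\gt,x]$, and $W$ is isotropic for $\omega_x$.
\end{lemma}

\begin{proof}
An orbit is open in its closure. So $(x+W)\cap G.x$ is an open neighbourhood of $x$ in $x+W$. It is a subvariety of $G.x\cap\nt$ with tangent space $W$ at $x$.
\end{proof}

\section{A restriction on the stabilizers}\label{S:stab}

The next theorem says that a small coadjoint orbit has a stabilizer meeting a large nilpotent orbit.

\begin{theorem}\label{T:stab}
For every $f\in X_e$ there exists $x\in\nt_f$ with $\beta(x)\le e$.
\end{theorem}

Let $a\mapsto-a^\dagger$ be the conjugation of $\gt$ with respect to the standard compact real form. Then $\dagger$ is an antilinear involution, $[a,b]^\dagger=[b^\dagger,a^\dagger]$ and $\nt^\dagger=\nt_-$. The Hermitian form $\langle a,b\rangle=(a,b^\dagger)$ is positive definite. For $x\in\nt$ put
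$$f_x=(x^\dagger,\cdot)|_{\nt}\in\nt^*,\qquad W_x=\nt\cap\gt_{x^\dagger}.$$
The map $x\mapsto f_x$ is a bijection $\nt\to\nt^*$. The form $B_{f_x}$ is the restriction of $\Omega_{x^\dagger}$ to $\nt$, so $W_x\subset\nt_{f_x}$. Theorem~\ref{T:stab} follows from three lemmas.

\begin{lemma}\label{L:min}
Every coadjoint orbit contains a form $f_x$ such that $x\in\nt_{f_x}$.
\end{lemma}

\begin{proof}
Give $\nt^*$ the dual Hermitian form. The product of $f'\in\nt^*$ with $f_x$ is then $f'(x)$. Orbits of a unipotent group on an affine variety are closed, so the given orbit has a point $f_x$ of minimal length. This point is orthogonal to the tangent space of the orbit, which is the complex subspace $\{f_x([a,\cdot])\mid a\in\nt\}$. Thus $f_x([a,x])=0$ for all $a\in\nt$.
\end{proof}

\begin{lemma}\label{L:rank}
If $x\in\nt$ and $f_x\in X_e$, then $e\ge\beta(x)-\dim W_x$.
\end{lemma}

\begin{proof}
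The kernel $\gt_{x^\dagger}=(\gt_x)^\dagger$ of $\Omega_{x^\dagger}$ has dimension $r+2\beta(x)$. Since $x^\dagger\in\nt_-$, the subspace $\bt_-$ is isotropic for $\Omega_{x^\dagger}$. Extend it to a maximal isotropic subspace of $\gt$. The latter has dimension $\dim\bt_-+\beta(x)$, so it equals $\bt_-\oplus\Lambda$ with $\Lambda\subset\nt$ and $\dim\Lambda=\beta(x)$.

The image of $\Lambda$ in the $2e$-dimensional symplectic space $\nt/\nt_{f_x}$ is isotropic, so it has dimension at most $e$. An element of $\Lambda\cap\nt_{f_x}$ is $\Omega_{x^\dagger}$-orthogonal both to $\bt_-$ and to $\nt$, so it lies in $W_x$. Hence $\beta(x)\le e+\dim W_x$.
\end{proof}

\begin{lemma}\label{L:move}
For every $x\in\nt$ there exists $x'\in x+W_x$ with $\beta(x')\le\beta(x)-\dim W_x$.
\end{lemma}

\begin{proof}
Let $E$ be the orthogonal complement of $\gt_{x^\dagger}$ for the Killing form. It is also the Hermitian orthogonal complement of $\gt_x$. Therefore $\gt=E\oplus\gt_x$, and $\Omega_x$ is nondegenerate on $E$. There are finitely many nilpotent orbits, so a general point $x'\in x+W_x$ has two properties: $\Omega_{x'}$ is nondegenerate on $E$, and $x'+W_x\subset\overline{G.x'}$.

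Let $E'$ be the $\Omega_{x'}$-orthogonal complement of $E$. Then $\gt=E\oplus E'$, so $\dim E'=\dim\gt_x$, and the kernel of $\Omega_{x'}$ on $E'$ is $\gt_{x'}$. Put
$$\widetilde W=\{a\in\gt\mid[a,x']\in W_x\}.$$
By Lemma~\ref{L:iso}, this space is isotropic for $\Omega_{x'}$ and has dimension $\dim W_x+\dim\gt_{x'}$. For $a\in\widetilde W$ and $b\in E$ we have $\Omega_{x'}(a,b)=([x',a],b)=0$, because $W_x\subset\gt_{x^\dagger}$. So $\widetilde W$ is an isotropic subspace of $E'$, and
$$\dim W_x+\dim\gt_{x'}\le\tfrac12(\dim\gt_x+\dim\gt_{x'}).$$
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
The statement depends only on the orbit of $f$. By Lemma~\ref{L:min} we may assume that $f=f_x$ with $x\in\nt_f$. Then $x+W_x\subset\nt_f$. By Lemmas~\ref{L:move} and~\ref{L:rank}, this affine space contains a point $x'$ with $\beta(x')\le\beta(x)-\dim W_x\le e$.
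\end{proof}

\section{Commuting pairs}\label{S:comm}

Put $\Co=\{(x,z)\in\nt\times\nt\mid[x,z]=0\}$. For each irreducible component $\Co'$ of $\Co$ there is a unique nilpotent orbit $\Ou$ such that $x\in\Ou$ for general $(x,z)\in\Co'$. We call $\Ou$ the \emph{type} of $\Co'$. The first projection of $\Co'$ lies in $\overline\Ou$.

\begin{proposition}\label{P:comm}
If $\Co'$ is an irreducible component of type $\Ou$, then $\dim\Co'\le\nu+\kappa(\Ou)$.
\end{proposition}

\begin{proof}
Let $\Co^\circ$ be the dense open set of points $(x,z)\in\Co'$ that have $x\in\Ou$ and lie on no other component of $\Co$. Take such a point. The irreducible set $\{x\}\times\nt_x$ passes through it and is therefore contained in $\Co'$.

The group $\mathrm{GL}_2$ acts on $\Co$ by linear substitutions of the two entries. It is connected, so it preserves $\Co'$. In particular, $\nt_x\times\{x\}\subset\Co'$, and hence $\nt_x\subset\overline\Ou$. Since $x\in\nt_x$, Lemma~\ref{L:iso} shows that $\nt_x$ is an $\omega_x$-isotropic subspace of $\gt_x\cap[\gt,x]$.

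Include $x$ in an $\slt_2$-triple $(x,h,y)$. The space $\gt_x\cap[\gt,x]$ is spanned by the highest vectors of positive weight, so it has dimension $\dim\gt_x-m_1$. Let $J$ be the space of highest vectors of weight $1$; it has dimension $m_2$. For $u,u'\in J$ we have $u=[x,[y,u]]$, whence $\omega_x(u,u')=(u,[y,u'])$. The Killing form is nondegenerate on the isotypic component $J\oplus[y,J]$ and vanishes on each of its two summands. Thus $\omega_x$ is nondegenerate on $J$, and its rank on $\gt_x\cap[\gt,x]$ is at least $m_2$. It follows that
$$\dim\nt_x\le\dim\gt_x-m_1-\frac{m_2}2=\kappa(\Ou)+\beta(\Ou).$$
This bounds the fibres of the projection $\Co^\circ\to\Ou\cap\nt$. It remains to apply \eqref{E:orbital}.
\end{proof}

Commuting pairs are related to linear forms through the spaces
\begin{equation}\label{E:K}
K_x=\{f\in\nt^*\mid x\in\nt_f\}=\{f\in\nt^*\mid f([\nt,x])=0\},\qquad\dim K_x=\dim\nt_x\quad(x\in\nt).
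\end{equation}

\section{The number of parameters}\label{S:par}

\begin{theorem}\label{T:par}
Let $e\ge0$.

\textup{a)} For every simple $\gt$,
$$\max_{\beta(\Ou)\le e}\Big(\kappa(\Ou)-\frac{d_3(\Ou)}2\Big)\le\mu_{\le e}\le\max_{\beta(\Ou)\le e}\kappa(\Ou).$$
In particular, the upper bound is exact whenever it is attained at an even orbit.

\textup{b)} For $\gt=\slt_n$ the upper bound is exact for all $n$ and $e$, and $\mu_{\le e}$ is given by \eqref{E:A}.
\end{theorem}

The lower bounds come from linear subspaces of $\nt^*$. Let $H\in\ct$ satisfy $\alpha(H)\in\Zp_{\ge0}$ for all $\alpha\in\Phi^+$. Let $\nu_0(H)$, $d_1(H)$, $d_2(H)$ be the numbers of positive roots with $\alpha(H)=0,1,2$ respectively. Denoting the root vectors by $e_\alpha$, put
$$Y_H=\{f\in\nt^*\mid f(e_\alpha)=0\text{ whenever }\alpha(H)\ge3\}.$$

\begin{lemma}\label{L:low}
Every $f\in Y_H$ satisfies $\dim N.f\le2\nu_0(H)+d_1(H)$. If this number is at most $2e$, then $\mu_{\le e}\ge d_2(H)-\nu_0(H)$.
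\end{lemma}

\begin{proof}
Grade $\gt$ by $H$. The form $B_f$ vanishes on $\gt(\ge1)\times\gt(\ge2)$. So its rank is at most the sum of the codimensions of these two subspaces in $\nt$, which is $2\nu_0(H)+d_1(H)$. Hence some $X_j$ with $2j\le2\nu_0(H)+d_1(H)$ has dimension at least $\dim Y_H=\nu_0(H)+d_1(H)+d_2(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:par}]
a) The lower bound is Lemma~\ref{L:low} with $H=h$, combined with \eqref{E:kappa}.

The upper bound is nondecreasing in $e$, so it suffices to prove it for $\mu_e$, assuming $X_e\ne\varnothing$. The set $U=\{x\in\nt\mid\beta(x)\le e\}$ is open in $\nt$. Consider
$$Z=\{(f,x)\in X_e\times U\mid x\in\nt_f\}.$$
By Theorem~\ref{T:stab}, the fibre of $Z$ over each $f\in X_e$ is a nonempty open subset of $\nt_f$. Therefore $\dim Z=\dim X_e+\nu-2e=\nu+\mu_e$.

The fibre of $Z$ over $x\in U$ lies in $K_x$, while the fibre of $\Co$ over $x$ is $\nt_x$. Stratifying $U$ by $\dim\nt_x$ and using \eqref{E:K}, we get $\dim Z\le\dim(\Co\cap(U\times\nt))$. The right-hand side is the dimension of a component $\Co'$ of $\Co$ that meets $U\times\nt$. Since $U$ is open, the type $\Ou$ of $\Co'$ satisfies $\beta(\Ou)\le e$. Proposition~\ref{P:comm} now gives $\mu_e\le\kappa(\Ou)$.

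b) A sequence $(a_1,\ldots,a_k)$ with sum $n$ defines a dominant traceless matrix $H$ whose eigenvalues have multiplicities $a_1,\ldots,a_k$ and decrease in steps of $2$. For this $H$ we have
$$\nu_0(H)=\sum\binom{a_i}2,\qquad d_1(H)=0,\qquad d_2(H)=\sum a_ia_{i+1}.$$
By Lemma~\ref{L:low}, $\mu_{\le e}$ is at least the right-hand side of \eqref{E:A}. In view of a), it remains to find, for each $\Ou$, such an $H$ with $\nu_0(H)=\beta(\Ou)$ and $d_2(H)-\nu_0(H)=\kappa(\Ou)$.

We use one of the even good gradings of \cite{EK}. Write $\Cp^n=M'\oplus M''$, where $h$ has even eigenvalues on $M'$ and odd eigenvalues on $M''$. Let $\epsilon$ be the projection onto $M''$. The eigenvalues of $h+\epsilon$ are consecutive even integers. Let $H$ be the dominant conjugate of its traceless part. The odd eigenspaces of $\mathrm{ad}\,h$ are divided equally between $\Hom(M',M'')$ and $\Hom(M'',M')$, because these $\slt_2$-modules are isomorphic. On them $\mathrm{ad}\,\epsilon$ acts by $1$ and $-1$ respectively, and on the even eigenspaces it acts by $0$. Hence the centralizer of $H$ has dimension $d_0+d_1$, so $\nu_0(H)=\beta(\Ou)$. Likewise $d_2(H)=d_2+(d_1+d_3)/2$. By \eqref{E:kappa}, $d_2(H)-\nu_0(H)=\kappa(\Ou)$.
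\end{proof}

\begin{corollary}\label{C:re}
For every simple $\gt$ and every $e$ we have $\mu_e\le r+e$. Equality holds if and only if there is a distinguished nilpotent orbit $\Ou$ with $\beta(\Ou)=e$.
\end{corollary}

\begin{proof}
The inequality and the necessity of the condition follow from Theorem~\ref{T:par}a) and \eqref{E:dist}. Conversely, if such an orbit exists, then it is even, and $\mu_{\le e}\ge r+e$. Since $\mu_j<r+e$ for $j<e$, we get $\mu_e=r+e$.
\end{proof}

\begin{corollary}\label{C:A}
For $\gt=\slt_n$, $e\ge2$ and $n\ge2e+2$ we have $\mu_e=n+e-2$ and $\mu_{\le e-1}=n+e-3$.
\end{corollary}

\begin{proof}
With $a_0=a_{k+1}=0$, the expression maximized in \eqref{E:A} equals
$$n+\sum_i\binom{a_i}2-\frac12\sum_{i=0}^k(a_{i+1}-a_i)^2.$$
It is $n-1$ if all $a_i$ equal $1$. Otherwise the subtracted term is at least $2$, with equality for the sequences $(1,2,\ldots,2,1,\ldots,1)$. Thus $\mu_{\le j}=n+j-2$ for $1\le j\le e$.
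\end{proof}

\section{Extremal families}\label{S:ext}

\begin{definition}
An \emph{extremal family} of orbits of dimension $2e$ is an irreducible component of $X_e$ of dimension $r+3e$.
\end{definition}

By Corollary~\ref{C:re}, no component has larger dimension. Let $\Ou$ be a distinguished orbit with $\beta(\Ou)=e$, and let $(x,h,y)$ be its triple with $h$ dominant. Put
$$\pt=\gt(\ge0),\qquad\ut=\gt(\ge2),\qquad\nt(0)=\nt\cap\gt(0),\qquad Y_\Ou=Y_h,\qquad X_\Ou=Y_\Ou\cap X_e.$$
Let $P$, $L$ and $N(0)$ be the connected subgroups with Lie algebras $\pt$, $\gt(0)$ and $\nt(0)$. The groups $P$ obtained in this way are the standard distinguished parabolic subgroups. We have
$$\nt=\nt(0)\oplus\ut,\qquad\dim\nt(0)=e,\qquad d_2=d_0=r+2e.$$
Moreover, $[\pt,x]=\ut$ and $[\ut,x]=\gt(\ge4)$. In particular, $P.x$ is open in $\ut$, and $\gt(2)$ generates $\ut$.

\begin{proposition}\label{P:fam}
\textup{a)} $X_\Ou$ is an extremal family, and it is open and dense in $Y_\Ou$. Different orbits $\Ou$ give different families.

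\textup{b)} A form $f\in Y_\Ou$ lies in $X_\Ou$ if and only if $\varphi=f|_{\gt(2)}$ has trivial stabilizer in $N(0)$. In this case $\ut$ is a polarization of $f$, and
$$N.f=\{f'\in Y_\Ou\mid f'|_{\gt(2)}\in N(0).\varphi\}.$$
\end{proposition}

\begin{proof}
b) The subalgebra $\ut$ is isotropic for $B_f$ and has codimension $e$. So $\rk B_f=2e$ if and only if the pairing $B_f\colon\nt(0)\times\ut\to\Cp$ has rank $e$, and then $\ut$ is maximal isotropic. This pairing vanishes on $\nt(0)\times\gt(\ge4)$, so its left kernel is the stabilizer of $\varphi$ in $\nt(0)$.

For $b\in\ut$ we have $\exp(b).f=f-f([b,\cdot])$. If the pairing has rank $e$, the forms $f([b,\cdot])$ fill the annihilator of $\ut$. Since $N=N(0)\exp(\ut)$, this gives the description of the orbit.

a) The space $Y_\Ou$ has dimension $r+3e$ and lies in $X_0\cup\ldots\cup X_e$. Since $\dim X_j\le r+3j$, its open subset $X_\Ou$ is nonempty and is a component of $X_e$. For $f\in X_\Ou$ we have $\nt_f\subset\ut\subset\overline\Ou$. On $\overline\Ou\setminus\Ou$ we have $\beta>e$, so $\nt_f$ meets $\Ou$ by Theorem~\ref{T:stab}. Thus $\Ou$ is the orbit of a general element of $\nt_f$, and $X_\Ou$ determines it.
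\end{proof}

\begin{theorem}\label{T:class}
Let $\gt$ be classical, and let $e\ge0$. The map $\Ou\mapsto X_\Ou$ is a bijection between the distinguished nilpotent orbits with $\beta(\Ou)=e$ and the extremal families of orbits of dimension $2e$.
\end{theorem}

Only surjectivity remains to be proved. In type $A$ the only distinguished orbit is the regular one. Then Corollary~\ref{C:re} forces $e=0$, and $X_0=Y_\Ou$. For the other types we first attach to an extremal family a component of a Springer fibre, and then identify this component.

\subsection{Reduction to a Springer fibre}

In this subsection $\gt$ is any simple Lie algebra. For a Borel subalgebra $\bt'$ we put $\nt'=[\bt',\bt']$. Let $X$ be an extremal family. The variety
$$Z_X=\{(f,v)\mid f\in X,\ v\in\nt_f\}$$
is a vector bundle over $X$, so it is irreducible of dimension $\nu+r+e$. Let $V\subset\nt$ be the closure of its second projection. This set is irreducible and $B$-stable. Let $\Ou$ be the nilpotent orbit of a general point of $V$.

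\begin{lemma}\label{L:V}
The orbit $\Ou$ is distinguished, $\beta(\Ou)=e$ and $\dim V=\nu-e$. For general $v\in V$ we have $\gt_v\subset\nt$ and $K_v\subset\overline X$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:stab}, $\beta(\Ou)\le e$. Let $s$ be the dimension of $\nt_v$ for general $v\in V$. The pairs $(v,z)$ with $v\in V$ general and $z\in\nt_v$ form an irreducible subset of $\Co$ of dimension $\dim V+s$. It lies in a component of some type $\Ou'$, and $\Ou\subset\overline{\Ou'}$. By \eqref{E:K}, Proposition~\ref{P:comm} and \eqref{E:dist},
$$\nu+r+e=\dim Z_X\le\dim V+s\le\nu+\kappa(\Ou')\le\nu+r+\beta(\Ou')\le\nu+r+\beta(\Ou)\le\nu+r+e.$$
All these inequalities are therefore equalities. So $\Ou'=\Ou$, this orbit is distinguished, and $\beta(\Ou)=e$.

Now $\dim V\le\nu-e$ by \eqref{E:orbital}, and $s\le\dim\gt_v=r+2e$. These must be equalities too, so $\nt_v=\gt_v$ for general $v$. Finally, the general fibre of $Z_X\to V$ has dimension $s$, so it is dense in $K_v$.
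\end{proof}

We use the notation $x,h,y,\pt,\ut,P,L$ for this orbit $\Ou$. The map $G\to\Ou$, $g\mapsto g^{-1}.x$, is smooth and surjective. Choose an irreducible component $\widetilde V$ of the preimage of $V\cap\Ou$. It dominates $V$, is stable under right multiplication by $B$, and has dimension $(\nu-e)+(r+2e)=\dim B+e$. Hence
$$\Sigma=\{g.\bt\mid g\in\widetilde V\}$$
is a closed irreducible subset of $\Bu_x$ of dimension $e$, that is, a component of $\Bu_x$. The group $P$ has finitely many orbits on the flag variety. Let $\Gamma$ be the one that meets $\Sigma$ in a dense subset.

\begin{lemma}\label{L:cond}
Every $\bt'\in\Sigma$ contains $\gt_x$. If $\bt'\in\Sigma\cap\Gamma$ and $h\in\bt'$, then the following holds.

\textup{a)} If $\tau\in\pt$ and $[x,\tau]\in\bt'$, then $[z,\tau]\in\bt'$ for all $z\in\gt_x$.

\textup{b)} If $a\in\gt(2)$ and $[y,a]\in\bt'$, then $a\in\bt'$.
\end{lemma}

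\begin{proof}
By Lemma~\ref{L:V}, $\gt_x\subset\nt'$ for general $\bt'\in\Sigma$. This condition is closed, so it holds on all of $\Sigma$. Taking orthogonal complements gives $\bt'\subset[\gt,x]$.

a) As in \cite{DLP}, consider $Q=\{g\in P\mid g^{-1}.x\in\bt'\}$. This is the preimage of the linear space $\ut\cap\bt'$ under the submersion $P\to\ut$, $g\mapsto g^{-1}.x$. So $Q$ is smooth, and its tangent space at $1$ is $\{\tau\in\pt\mid[x,\tau]\in\bt'\}$.

The set $Q$ is also the preimage of $\Bu_x\cap\Gamma$ under the orbit map $P\to\Gamma$, $g\mapsto g.\bt'$. Hence $\Bu_x\cap\Gamma$ is smooth, and its irreducible component $\Sigma\cap\Gamma$ is open in it. Thus $g.\bt'\in\Sigma$ for all $g\in Q$ near $1$, and so $g^{-1}.z\in\bt'$ for such $g$. Differentiating at $1$ gives a).

b) For $\xi\in\gt$, the form $(\xi,\cdot)$ vanishes on $[\nt',x]$ if and only if $[x,\xi]\in\bt'$. So, by Lemma~\ref{L:V}, a general $\bt'\in\Sigma$ satisfies
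\begin{equation}\label{E:rk}
\rk(\Omega_\xi|_{\nt'})\le2e\quad\text{for all $\xi\in\gt$ with }[x,\xi]\in\bt'.
\end{equation}
Since $\bt'\subset[\gt,x]$, the spaces of such $\xi$ form a vector bundle over $\Sigma$. Hence \eqref{E:rk} holds on all of $\Sigma$. For the given $\bt'$ we apply it to $\xi=y$, which is allowed because $[x,y]=h\in\bt'$.

The algebra $\nt'$ is graded by $h$, and $\dim\nt'(0)=e$. Its two summands $\nt'(\le0)$ and $\nt'(\ge2)$ are isotropic for $\Omega_y$. Therefore
$$\rk(\Omega_y|_{\nt'})=2\big(e+\dim\nt'(\le-2)-\dim R\big),\qquad R=\{c\in\nt'(\le0)\mid[y,c]\in\bt'\}.$$
By \eqref{E:rk}, $\dim R\ge\dim\nt'(\le-2)$. The operator $\mathrm{ad}\,y$ maps $R$ to $\nt'(\le-2)$. It is injective on $R$, because $R\subset[\gt,x]$ and $\gt_y\cap[\gt,x]=0$. So it maps $R$ onto $\nt'(\le-2)$, and in particular
$$\nt'(-2)\subset[y,\nt'(0)].$$
If $a\in\gt(2)$ and $[y,a]\in\bt'$, then $a$ is orthogonal to $[y,\nt'(0)]$, and hence to $\nt'(-2)$. It is orthogonal to the other graded pieces of $\nt'$ for degree reasons. Thus $a\in\bt'$.
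\end{proof}

\subsection{Proof of Theorem~\ref{T:class} for types $B$, $C$ and $D$}

Let $\gt=\sot(M)$ or $\spt(M)$. We keep the notation of the previous subsection. Since $\Ou$ is distinguished, $M$ is an orthogonal sum $M_1\oplus\ldots\oplus M_k$ of irreducible modules over the triple $(x,h,y)$. Their dimensions are distinct and have the same parity \cite[Theorem~8.2.14]{CM}; we list them in decreasing order. We write $M(l)$, $M_i(l)$ for the eigenspaces of $h$. There is a decomposition
$$\gt=\bigoplus_i\gt_i\oplus\bigoplus_{i<j}\gt_{ij},$$
where $\gt_i$ is $\sot(M_i)$ or $\spt(M_i)$, and $\gt_{ij}\cong\Hom(M_j,M_i)$. Let $x_i,h_i\in\gt_i$ be the components of $x$ and $h$. Note that $x_i\in\gt_x$. Let $S\subset L$ be the torus whose Lie algebra is spanned by the $h_i$.

\medskip\noindent{\bf Step 1: $\Sigma\cap\Gamma$ has an $S$-fixed point.} Consider the variety of Borel subalgebras containing $x_1,\ldots,x_k$. It is $S$-stable, it lies in $\Bu_x$, and it contains $\Sigma$ by Lemma~\ref{L:cond}. So $\Sigma$ is one of its components and is $S$-stable.

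Write $\Gamma=P.\bt_0$ with $\bt_0\supset\ct$. As $t\to0$, the one-parameter subgroup $t^h$ of $S$ contracts $\Gamma$ to $L.\bt_0$, which is the flag variety of $L$. Hence $\Sigma\cap L.\bt_0$ is nonempty, projective and $S$-stable. It therefore contains an $S$-fixed point $\bt'$.

The algebra $\bt'$ contains all $h_i$, so Lemma~\ref{L:cond} applies to it. In Steps 2--4 we show that $\gt(2)\subset\bt'$.

\medskip\noindent{\bf Step 2: $\gt_i(2)\subset\bt'$.} The algebra $\bt'$ is the stabilizer in $\gt$ of a flag in $M$. The members of this flag are graded by $h$ and stable under $x_i$. An element of $\gt_i(2)$ acts on each $M(l)$ as a scalar multiple of $x_i$, so it preserves the flag.

\medskip\noindent{\bf Step 3: $\gt_{ij}(2)\subset\bt'$ if $i<j$ and $\dim M_j=m+1>1$.} Choose weight bases $v_l$ of $M_j$ and $w_l$ of $M_i$ with $xv_l=v_{l+2}$ and $xw_l=w_{l+2}$. For $l=-m,-m+2,\ldots,m$ define $D_l,E_l\in\Hom(M_j,M_i)$ by
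$$D_l\colon v_l\mapsto w_l,\qquad E_l\colon v_l\mapsto w_{l+2},$$
all other basis vectors going to $0$. For other $l$ put $D_l=E_l=0$. Since $\dim M_i\ge m+3$, the elements $E_{-m},\ldots,E_m$ form a basis of $\gt_{ij}(2)$. We have
$$[x_i,D_l]=E_l,\qquad[x,D_l]=E_l-E_{l-2},\qquad[y,E_l]=\gamma_lD_l-\gamma'_lD_{l+2}$$
with nonzero scalars $\gamma_l$, $\gamma'_l$. The $E_l$ are weight vectors for $S$ with distinct weights. So if a linear combination of them lies in $\bt'$, then so does each $E_l$ occurring in it.

The elements $D_m$ and $D_{-m}$ span the weight spaces of $S$ in $\gt$ on which $(h_i,h_j)$ acts by $(m,-m)$ and $(-m,m)$. Hence they are opposite root vectors for a Cartan subalgebra of $\bt'$ containing $\mathrm{Lie}\,S$. Thus $D_s\in\bt'$ for one of the two values $s=\pm m$.

By the third formula above, there is a combination $a$ of $E_s,E_{s+2},\ldots,E_m$, with all coefficients nonzero, such that $[y,a]=D_s$. Lemma~\ref{L:cond}b) gives $a\in\bt'$, and so $E_m\in\bt'$. Now put $\tau=\sum_lD_l\in\gt(0)$. Then $[x,\tau]=E_m\in\bt'$. Lemma~\ref{L:cond}a) gives $\sum_lE_l=[x_i,\tau]\in\bt'$. Hence all $E_l$ lie in $\bt'$.

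\medskip\noindent{\bf Step 4: $\gt_{ik}(2)\subset\bt'$ if $i<k$ and $\dim M_k=1$.} Here $\gt=\sot(M)=\Lambda^2M$, and $\gt_{ik}(2)=w\wedge M_k$, where $w$ spans $M_i(2)$. Put
$$F=\{u\in M(0)\mid w\wedge u\in\bt'\}.$$
By Steps 2 and 3, $F$ contains the hyperplane of $M(0)$ orthogonal to the nonisotropic line $M_k$. The centralizer of $S$ in $\gt$ is the direct sum of $\sot(M(0))$ and an abelian algebra. Hence $\bt'$ contains a Borel subalgebra of $\sot(M(0))$, and this subalgebra preserves $F$. Since $\dim M(0)=k\ge2$, it preserves no nonisotropic line in $M(0)$, and so it does not preserve the hyperplane above. Therefore $F=M(0)$.

\medskip\noindent{\bf Step 5: conclusion.} We have shown that $\gt(2)\subset\nt'$. As $\gt(2)$ generates $\ut$, we get $\ut\subset\nt'$, that is, $\bt'\subset\pt$. So $\Gamma$ is the closed orbit $P.\bt$, which has dimension $e$, and $\Sigma=\Gamma$. This means that $\widetilde V=P$ and $V=\overline{P.x}=\ut$.

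For $v\in P.x$ we have $[\ut,v]=\gt(\ge4)$, and hence $K_v\subset Y_\Ou$. The points of $Z_X$ lying over $P.x$ are dense in $Z_X$. Therefore $X\subset Y_\Ou$, and $X=X_\Ou$.\qed

\section{The number of extremal families}\label{S:enum}

Let $\delta(\Phi,e)$ be the number of distinguished nilpotent orbits with $\beta(\Ou)=e$. In type $C_n$ the distinguished orbits correspond to the partitions of $2n$ into distinct even parts. In types $B_n$ and $D_n$ they correspond to the partitions of $2n+1$ and $2n$ into distinct odd parts. Write the $i$th part as $2(c_i+\ldots+c_k)$ in the first case and as $2(c_i+\ldots+c_k)-1$ in the second. The dimension formulas \cite[Corollary~6.1.4]{CM} show that $\delta(\Phi,e)$ is the number of sequences of positive integers $(c_1,\ldots,c_k)$ satisfying the following conditions.

\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
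$\Phi$&$k$&$\sum_iic_i$&$\sum_i\binom i2c_i$\\\hline
$B_n$&odd&$n+(k+1)/2$&$e+(k^2-1)/4$\\\hline
$C_n$&any&$n$&$e$\\\hline
$D_n$&even&$n+k/2$&$e+k^2/4$\\\hline
\end{tabular}
\end{center}

\begin{proposition}\label{P:range}
Let $\Phi$ be $B_n$, $C_n$ or $D_n$, and let $e\ge2$. Then $\delta(\Phi,e)>0$, and hence $\mu_e=n+e$, in each of the following cases:

\textup{a)} $n\ge2e+2$;

\textup{b)} $n\ge\frac12(6e)^{2/3}+c\,e^{1/3}$, where $c$ is an absolute constant.
\end{proposition}

\begin{proof}
a) Take $(n-2e+1,e-1,1)$ in type $B_n$, $(n-2e,e)$ in type $C_n$, and $(n-2e-1,e+1)$ in type $D_n$.

b) Each sequence of admissible length determines a rank and a value of $\beta$. Take the largest admissible $k$ for which $(1,\ldots,1)$ has $\beta\le e$. Then $k\ge2$, $k=(6e)^{1/3}+O(1)$ and $e-\beta=O(k^2)$. Write $e-\beta$ as a bounded multiple of $\binom k2$ plus a remainder smaller than $\binom k2$. By Gauss's theorem on triangular numbers, the remainder is a sum of three numbers $\binom i2$ with $1\le i\le k$. So we reach $\beta=e$ after increasing the $c_i$ by a bounded total amount. The rank is then $k^2/2+O(k)$. Increasing $c_1$ gives every larger rank and does not change $\beta$.
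\end{proof}

Part b) covers all $e$ with $2\le e\le(\sqrt2/3-o(1))n^{3/2}$. For large $n$ the first values of $\delta(\Phi,e)$ are as follows.

\begin{center}
\begin{tabular}{|c|ccccccccccc|}\hline
$e$&0&1&2&3&4&5&6&7&8&9&10\\\hline
$B_n$&1&0&1&1&1&2&2&2&3&3&3\\
$C_n$&1&1&1&1&2&2&2&3&3&3&5\\
$D_n$&1&1&1&1&1&1&2&2&2&3&3\\\hline
\end{tabular}
\end{center}

In the exceptional types, Corollary~\ref{C:re} and the tables in \cite[Section~8.4]{CM} give the following list of all $e$ with $\mu_e=r+e$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\\hline
$0,1$&$0,1,2,4$&$0,1,3$&$0,1,2,3,5,7$&$0,1,\ldots,8,10,16$\\\hline
\end{tabular}
\end{center}

\begin{example}
Let $\Phi=C_3$ and $e=1$. The only partition is $(4,2)$, and $h=(3,1,1)$. Thus $\nt(0)$ corresponds to the root $\varepsilon_2-\varepsilon_3$, and $\gt(2)$ to the roots
$$\varepsilon_1-\varepsilon_2,\quad\varepsilon_1-\varepsilon_3,\quad2\varepsilon_2,\quad\varepsilon_2+\varepsilon_3,\quad2\varepsilon_3.$$
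The general forms supported on these six roots make up the unique four-parameter family of two-dimensional orbits. In the tables of \cite{IP} it appears as the string SLASSSIII.
\end{example}

\section{Irreducible characters of a given degree for finite unipotent groups}\label{S:fin}

Let $N(q)$ be a maximal unipotent subgroup of the Chevalley group of type $\Phi$ over a field $\Fp_q$ of characteristic $p$. Let $k_e(q)$ be the number of its irreducible characters of degree $q^e$. A Chevalley basis defines $\nt$, $X_e$ and $Y_H$ over $\Zp$. For large $p$ the irreducible characters of $N(q)$ correspond to its coadjoint orbits \cite{Kaz}. The orbit of $f\in X_e(\Fp_q)$ has $q^{2e}$ elements. Its character has degree $q^e$ and is induced from a linear character of the subgroup attached to any polarization of $f$. In particular,
\begin{equation}\label{E:count}
k_e(q)=q^{-2e}\,|X_e(\Fp_q)|.
\end{equation}

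In type $A$, conjectures of G. Higman \cite{Hig}, G. Lehrer \cite{Leh} and I.M. Isaacs \cite{Isa} concern the polynomiality in $q$ of the numbers $k_e(q)$ and of their sum. Marberg \cite{Mar} conjectured a more precise form of $k_e(q)$ for $A_{n-1}$ with $n>2e$, in which the highest power of $q$ is $q^{n+e-2}$, and proved it for $e\le8$. For all classical types, polynomiality for $e\le3$ is proved in \cite{IP}. The following theorem holds for every $e$ and assumes none of these conjectures.

\begin{theorem}\label{T:chars}
Let $\Phi$ be an irreducible root system of rank $r$, and let $p$ be large enough in terms of $\Phi$. The following holds for all $e\ge0$, with constants depending only on $\Phi$.

\textup{a)} $k_e(q)=O(q^{r+e})$. If $\delta(\Phi,e)=0$, then $k_e(q)=O(q^{r+e-1})$.

\textup{b)} If $\Phi$ is classical, then
$$k_e(q)=\delta(\Phi,e)\,q^{r+e}+O(q^{r+e-1}).$$
All but $O(q^{r+e-1})$ of the irreducible characters of degree $q^e$ are induced from linear characters of unipotent radicals of distinguished parabolic subgroups.

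\textup{c)} If $\Phi=A_{n-1}$ and $\mu$ is the right-hand side of \eqref{E:A}, then
$$q^\mu\le k_0(q)+\ldots+k_e(q)=O(q^\mu).$$
For $e\ge2$ and $n\ge2e+2$, the number $k_e(q)$ has order of magnitude $q^{n+e-2}$ as $q\to\infty$.
\end{theorem}

\begin{proof}
Let a constructible subset of an affine space be defined over $\Zp$ and have dimension $d$ over $\Cp$. For all but finitely many $p$ its reduction modulo $p$ also has dimension $d$. It is given by a fixed set of equations and inequations, so it has $O(q^d)$ points over $\Fp_q$, uniformly in these $p$. Now a) follows from \eqref{E:count} and Corollary~\ref{C:re}.

For b), consider the $\delta(\Phi,e)$ linear spaces $Y_\Ou$. They are distinct and have dimension $r+3e$. By Proposition~\ref{P:fam} and Theorem~\ref{T:class}, the symmetric difference of $X_e$ and their union has smaller dimension. Hence $|X_e(\Fp_q)|=\delta(\Phi,e)q^{r+3e}+O(q^{r+3e-1})$, and we apply \eqref{E:count}. For $f\in X_\Ou(\Fp_q)$ the subalgebra $\ut$ is isotropic of codimension $e$, so it is a polarization. This gives the second statement.

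In c), the upper bound follows from Theorem~\ref{T:par}b) and \eqref{E:count}. For the lower bound, take the element $H$ defined by a maximizing sequence in \eqref{E:A}. The rank estimate of Lemma~\ref{L:low} holds over any field. So the $q^{\nu_0(H)+d_2(H)}$ points of $Y_H(\Fp_q)$ lie in orbits of size at most $q^{2\nu_0(H)}\le q^{2e}$, and there are at least $q^\mu$ such orbits. The last statement follows by subtraction from Corollary~\ref{C:A}.
\end{proof}

\begin{example}
i) For $B_n$ with $n$ large, Theorem~\ref{T:chars} gives $k_3(q)=q^{n+3}+O(q^{n+2})$. This agrees with the polynomial computed in \cite[Section~10]{IP}.

ii) For $C_n$ with $n\ge21$ we get $k_{10}(q)=5q^{n+10}+O(q^{n+9})$. The five extremal families correspond to the partitions
$$(2n-20,20),\quad(2n-18,16,2),\quad(2n-16,12,4),\quad(2n-14,8,6),\quad(2n-12,6,4,2).$$
\end{example}

\end{document}
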